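\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cmll}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathsf{1}}
\newcommand{\onelk}{\mathsf{one}}
\newcommand{\dlk}{\mathsf{?d}}
\newcommand{\clk}{\mathsf{?c}}
\newcommand{\wlk}{\mathsf{?w}}
\newcommand{\MSIAM}{\textsf{MSIAM}}
\newcommand{\PCF}{\textsf{PCF}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\lin}{\multimap}
\newcommand{\rednet}{\rightsquigarrow}
\newcommand{\round}{\Rrightarrow}
\newcommand{\rep}{\mathrel{\lhd}}
\newcommand{\enc}[2]{\lceil #1,#2\rceil}
\newcommand{\pair}[1]{\langle #1\rangle}
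\newcommand{\letrec}[2]{\mathtt{letrec}\,f\,x=#1\ \mathtt{in}\ #2}
\newcommand{\letp}[2]{\mathtt{let}\,\pair{x,y}=#1\ \mathtt{in}\ #2}
\newcommand{\ite}[3]{\mathtt{if}\ #1\ \mathtt{then}\ #2\ \mathtt{else}\ #3}
\newcommand{\new}{\mathtt{new}}
\newcommand{\op}{\mathtt{c}}

\title{The Geometry of Parallelism, One Way\\[.5ex]
\large A Short Proof of Adequacy for Classical, Probabilistic, and Quantum Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago, Faggian, Valiron and Yoshimizu proved that a multi-token Geometry of
Interaction machine is \emph{adequate} for a higher-order language with
duplication, recursion and an arbitrary commutative memory, such as a quantum
one. We give a shorter, self-contained proof of this theorem. Since the
transitions of the machine commute, it is enough to exhibit \emph{one} way of
running it which has the right probability of termination. We obtain such a run
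by letting the tokens follow net reduction. No run of the machine has to be
translated back into a reduction, and no confluence property of nets is needed.
\end{abstract}

\section{Introduction}

The Geometry of Interaction (GoI) executes a program by moving tokens on a fixed
graph~\cite{Girard89,Mackie95,DR99}. The \MSIAM\ of Dal Lago, Faggian, Valiron
and Yoshimizu~\cite{popl17} uses many tokens, which synchronize and act on a
shared memory. This allows it to interpret a quantum \PCF\ with entanglement and
recursion. The main result of~\cite{popl17} is that, for every memory structure,
a program of base type, its proof net, and the machine of that net terminate
with the same probability.

The difficulty is that the three systems proceed very differently. A program has
at most one redex. A net has several, but its boxes are opened only when they
are closed and on the surface. The machine is under neither restriction, and its
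tokens may run far ahead of any reduction. In this paper we show that these
additional behaviors never have to be analyzed.

\paragraph{Contributions.}
We reprove both adequacy theorems of~\cite{popl17}, with the same hypotheses:
\begin{itemize}
\item for every program net $\R$ of conclusion $\one$, the machine $\M_\R$
  converges with probability $p$ if and only if $\R$ does
  (Th.~\ref{th:machine});
\item for every closure $\mathbf M$ of base type, $\mathbf M$ converges with
  probability $p$ if and only if its net $\mathbf M^\dagger$ does
  (Th.~\ref{th:pcf}).
\end{itemize}
Deadlock-freeness and invariance of the machine come out of the same argument.
We assume no lemma from~\cite{popl17} or from its predecessor~\cite{lics15}. In
particular, deadlock-freeness of nets is proved here (Prop.~\ref{prop:progress}).

\subsection{The Previous Proof}

The proof in~\cite{popl17} establishes a diamond property for nets and another
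for the machine. For a reduction from $R$ to $R'$, it then transforms the states
of $\M_R$ into states of $\M_{R'}$, and transports termination along this map in
both directions. This requires a bound on the transitions which the map
collapses, a conflict relation on states, and a comparison of two notions of
reduction on distributions. A double induction turns terminating runs into
terminating reductions. Deadlock-freeness of nets is adapted
from~\cite{lics15}, where it has a long proof of its own.

\subsection{Overview of the Proof}

We only simulate from the more abstract system to the more concrete one:
\[
\text{programs}\ \longrightarrow\ \text{nets}\ \longrightarrow\ \text{machine}.
\]
There are three ingredients.
\begin{enumerate}
\item All ways of running the machine give the same result, because its
  transitions commute (Prop.~\ref{prop:commute}).
\item A path followed by a token in a reduct is also available in the original
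  net. Hence the machine can imitate any evaluation of the net
  (Lem.~\ref{lem:lift}). The imitation of a divergent branch diverges, and that
  of a terminating branch terminates.
\item A net can imitate the evaluation of its program (Sec.~\ref{sec:pcf}).
\end{enumerate}
Imitation preserves the probability of termination exactly, so by the first
point there is no converse left to prove.

\begin{remark}[On the definitions]
In~\cite{popl17} the rules of nets and machines, and the translation of terms,
are given as pictures. We had access to the text of that paper but not to its
pictures. The rules written out below are reconstructed from the texts
of~\cite{popl17,lics15} and from the standard GoI rules, and our proofs use
them only as stated here. We make three conventions explicit: sync nodes have at
least one premise, box stacks count exponential boxes only (as
in~\cite{lics15}), and a fresh address differs from those already assigned in
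the net.
\end{remark}

\subsection{Related Work}

The systems and the theorems are those of~\cite{popl17}, which builds
on~\cite{lics14,lics15}; see also the thesis~\cite{Yoshimizu}. Our tools have
known origins as well. Lem.~\ref{lem:rd} is Newman's random
descent~\cite{Newman}, whose probabilistic form appears in~\cite{popl17} and is
developed by Faggian~\cite{Faggian}. That a forward simulation suffices when the
target is deterministic is a familiar principle of compiler
verification~\cite{Leroy}; here commutation takes the place of determinism. The
renamings in Lem.~\ref{lem:lift} are the usual GoI computation for closed
reduction~\cite{Girard89,DR99}, and are the transformation map
of~\cite{lics15,popl17} read backwards. Deducing progress from acyclicity is a
classical use of correctness criteria~\cite{DR89}, and closing a relation under
expansion, as in Sec.~\ref{sec:pcf}, is borrowed from reducibility proofs. What
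we contribute is the one-way organization of the argument, and the direct proofs
which it permits.

Other token machines have been proved adequate by improving
bisimulations~\cite{ADV} and by unfolding into concurrent games~\cite{CC}.
Recently the model of~\cite{popl17} has been used to justify a compiler from a
linear quantum $\lambda$-calculus to circuits~\cite{CDHP}.

\section{PARS: Evaluations and Simulations}\label{sec:pars}

A \emph{probabilistic abstract reduction system} (PARS) is a set equipped with
\emph{steps} $a\to\sum_i p_i\,a_i$, where the sum is finite, $p_i>0$ and
$\sum_i p_i\le1$. An element with no step is \emph{terminal}. A step with a
single outcome, of probability $1$, is \emph{deterministic}. We write $a\to^*b$
for a finite, possibly empty, chain of deterministic steps.

An \emph{evaluation} of $a$ is a possibly infinite tree with root $a$, in which
every non-terminal node takes one of its steps and has the outcomes as children.
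No fairness is required. The \emph{result} of an evaluation is the
subdistribution of its terminal leaves, each weighted by the product of the
probabilities on its branch. The total mass of the result is the \emph{yield}.

In~\cite{popl17}, $\mu\rightrightarrows\nu$ means that $\nu$ is obtained by
performing one step on each non-terminal element in the support of $\mu$. Then
$a$ \emph{converges with probability} $p$, written $a\Downarrow_p$, if $p$ is
the supremum of the terminal masses of the $\nu$ with
$\{a\}\rightrightarrows^*\nu$. Every finite $\rightrightarrows$-sequence extends
to an infinite one. The latter unfolds into an evaluation, whose yield is the
limit of its increasing terminal masses. Therefore:
\begin{equation}\label{eq:conv}
\text{if all evaluations of $a$ have yield $p$, then $a\Downarrow_p$.}
\end{equation}

\subsection{Commuting Steps}

A PARS is \emph{commuting} if, for any two distinct steps
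$a\to\sum_i p_i\,b_i$ and $a\to\sum_j q_j\,c_j$, there are steps $b_i\to\mu_i$
and $c_j\to\nu_j$ such that $\sum_i p_i\mu_i=\sum_j q_j\nu_j$ as distributions.

\begin{lemma}[Random Descent]\label{lem:rd}
In a commuting PARS, all evaluations of an element have the same result.
\end{lemma}
\begin{proof}
We show by induction on $n$ that the distribution of the terminal leaves of
depth at most $n$ depends only on the root $a$; call it $r_n(a)$, and extend
$r_n$ linearly. This is clear if $n=0$ or $a$ is terminal. Otherwise, by
induction, two evaluations give $\sum_i p_i\,r_{n-1}(b_i)$ and
$\sum_j q_j\,r_{n-1}(c_j)$. Suppose that their first steps differ. Then no $b_i$
or $c_j$ is terminal, so both sums vanish if $n=1$. If $n>1$, compute
$r_{n-1}(b_i)$ with an evaluation which starts by $b_i\to\mu_i$, and similarly
for $c_j$. The two sums become $r_{n-2}(\sum_i p_i\mu_i)$ and
$r_{n-2}(\sum_j q_j\nu_j)$, which are equal.
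\end{proof}

\subsection{Simulations}

We write $b\Rightarrow\sum_i p_i\,b_i$ if a finite tree of steps with root $b$
has leaves $b_i$, reached with probabilities $p_i$. The tree is \emph{trivial}
if it contains no step.

\begin{definition}[Simulation]
Consider two PARS. In the first, some deterministic steps are declared
\emph{idle}, and there is no infinite chain of idle steps. A relation $\rhd$
from the first PARS to the second is a \emph{simulation} if, whenever $a\rhd b$:
\begin{enumerate}
\item[(S1)] if $a$ is terminal, then $b\to^*b'$ for some terminal $b'$;
\item[(S2)] if $a\to\sum_i p_i\,a_i$, then $b\Rightarrow\sum_i p_i\,b_i$ with
  $a_i\rhd b_i$ for all $i$, by a tree which is non-trivial unless the step is
  idle.
\end{enumerate}
\end{definition}

\begin{lemma}[Transfer]\label{lem:transfer}
Let $\rhd$ be a simulation and $a\rhd b$. For each evaluation of $a$ there is an
evaluation of $b$ with the same yield, all of whose terminal leaves are supplied
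by \textup{(S1)}.
\end{lemma}
\begin{proof}
Starting from the root, replace each step by the tree given by (S2), and each
terminal leaf by the chain given by (S1). An infinite branch contains infinitely
many non-idle steps, so it remains infinite. Thus the new tree is an evaluation,
and its terminal leaves correspond one-to-one to the old ones, with the same
probabilities.
\end{proof}

\section{Memory Structures}

Let $I$ be a countably infinite set of \emph{addresses}. A \emph{memory
structure} has a nominal set of \emph{memories}: the finitary permutations of
$I$ act on memories, and each memory $m$ is fixed by all those which fix a
certain finite set pointwise. The addresses outside the least such set are
\emph{fresh} for $m$. There are two kinds of operations, both compatible with
permutations:
\begin{itemize}
\item $\mathrm{update}(\vec\imath,\op,m)$ is a memory, for $\op$ in a set
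  $\mathcal L$ of names with arities and $\vec\imath$ a tuple of distinct
  addresses of the appropriate length;
\item $\mathrm{test}(i,m)$ is a finite distribution of pairs $(b,m')$, with
  $b\in\{0,1\}$ (false, true) and $m'$ a memory.
\end{itemize}
Operations on disjoint sets of addresses \emph{commute}: in either order, they
produce the same joint distribution of test answers and final memory.

Program nets, machine states and closures each contain a memory, and are taken
up to permutation of addresses. Exchanging two fresh addresses changes nothing,
so the choice of a fresh address is immaterial. \emph{We always choose it fresh
for all of the finitely many objects and memories under discussion.}

\section{Program Nets and Their Dynamics}\label{sec:nets}

\subsection{Formulas and Nets}

Formulas are given by
$A::=\one\mid\bot\mid A\otimes A\mid A\parr A\mid{!A}\mid{?A}$, with the usual
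involutive negation $A^\perp$. A formula is \emph{positive} if it is built from
$\one$ and $\otimes$ only. A net is a finite graph whose edges are typed by
formulas. Each edge is the conclusion of one node and the premise of at most
one; the edges which are not premises are the conclusions of the net. The nodes
are the following.
\begin{itemize}
\item The usual nodes of linear logic: axiom, cut, $\otimes$, $\parr$, $\onelk$,
  dereliction $\dlk$, contraction $\clk$ and weakening $\wlk$.
\item \emph{Sync} nodes, with premises $P_1,\dots,P_n$ and conclusions of the
  same positive types. Each carries a name in $\mathcal L$ whose arity is the
  number of occurrences of $\one$ in its premises.
\item \emph{Exponential boxes}, with a principal conclusion $!A$ and auxiliary
  conclusions $?\Gamma$. The content of a \emph{$!$-box} is a net of conclusions
  $A,?\Gamma$; that of a \emph{$Y$-box} is a net of conclusions
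  $A,?A^\perp,?\Gamma$. The box is \emph{closed} if $\Gamma$ is empty.
\item \emph{$\bot$-boxes}, with a principal conclusion $\bot$ and auxiliary
  conclusions $\Gamma\neq\emptyset$. There are two contents $S_0,S_1$, each a
  net of conclusions $\Gamma$ accompanied by a node $\mathsf{bot}$ of conclusion
  $\bot$.
\end{itemize}
The \emph{surface} of a net is its graph with each box seen as a single node. A
\emph{switching cycle} is a simple undirected cycle of the surface which uses at
most one premise of each $\parr$ and $\clk$, and at most one conclusion of each
sync. Nets are required to be \emph{correct}: there is no switching cycle, and
all contents are correct.

A \emph{program net} $\R$ is a net $R$ together with a memory $m$ and distinct
addresses for some of its surface $\onelk$ nodes, which are called
\emph{active}. All our program nets have the single conclusion $\one$.

\subsection{Reduction}

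The \emph{opening} $B^\circ$ of a closed exponential box $B$ is a net of
conclusion $A$. For a $!$-box it is the content. For a $Y$-box it is the content
with its conclusion $?A^\perp$ cut against $B$ itself.

Reduction $\rednet$ takes place on the surface only. The following \emph{pure}
rules are deterministic, ignore the memory, and make sense for nets with any
conclusions. In the last four, $B$ is a closed exponential box.
\begin{itemize}
\item[(a)] An axiom and a cut on one of its conclusions are replaced by an edge.
\item[(m)] A cut between $\otimes$ and $\parr$ becomes two cuts between their
  premises.
\item[(t)] A $\otimes$ whose conclusion enters a sync is moved below the sync,
  which now acts on the two premises of the $\otimes$.
\item[(w)] A cut between $\wlk$ and $B$ is erased together with both.
\item[(c)] A cut between $\clk$ and $B$ becomes two cuts, between the premises
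  of the $\clk$ and two duplicates of $B$.
\item[(p)] If $B$ is cut against an auxiliary conclusion of an exponential box
  $B'$, then $B$ and the cut move inside $B'$.
\item[(d)] A cut between $\dlk$ and $B$ becomes a cut between the premise of the
  $\dlk$ and $B^\circ$. (This covers the rules $d$ and $y$ of~\cite{popl17}.)
\end{itemize}
Three more rules involve the memory.
\begin{itemize}
\item \emph{Link.} An inactive $\onelk$ node receives a fresh address.
\item \emph{Update.} A sync named $\op$ whose premises all come from active
  $\onelk$ nodes, of addresses $\vec\imath$, is erased. The memory becomes
  $\mathrm{update}(\vec\imath,\op,m)$.
\item \emph{Test.} If an active $\onelk$ node of address $i$ is cut against the
  principal conclusion of a $\bot$-box, draw $(b,m')$ from $\mathrm{test}(i,m)$.
  The redex is replaced by $S_b$ and the memory by $m'$.
\end{itemize}
We say that (d) and \emph{test} \emph{release} a content. All steps other than
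(d), \emph{update} and \emph{test} are declared idle.

\begin{lemma}\label{lem:basic}
Reduction preserves correctness, and there is no infinite chain of idle steps.
\end{lemma}
\begin{proof}
We turn a switching cycle of the reduct into one of the original net. Rule (a)
and \emph{link} are clear. Closed boxes and $\onelk$ nodes have one edge and lie
on no cycle, which settles (w), (c), (p) and \emph{update}. In (d), the net
$B^\circ$ is correct and is attached by one edge. In \emph{test}, a cycle must
leave $S_b$, and a stretch outside $S_b$ can be closed through the $\bot$-box.
In (t), a cycle enters and leaves the two nodes by outer edges which are not
both conclusions, and these can also be joined in the redex. In (m), a cycle
through a new cut contains a stretch which avoids the new cuts and joins a
premise of the $\otimes$ to its other premise or to a premise of the $\parr$;
this closes through the redex.

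An idle step lexicographically decreases the following tuple, computed on the
surface: the number of $\clk$ nodes, the number of nodes, the number of
occurrences of $\otimes$ in the types of sync premises, and the number of
inactive $\onelk$ nodes.
\end{proof}

\subsection{Deadlock-Freeness}

\begin{proposition}[Progress]\label{prop:progress}
A terminal program net of conclusion $\one$ is a single $\onelk$ node.
\end{proposition}
\begin{proof}
We work on the surface, where all $\onelk$ nodes are active since \emph{link}
does not apply. Call an edge \emph{blocked} if it is a conclusion of a sync, an
auxiliary conclusion of a $\bot$-box, the principal conclusion of a non-closed
exponential box, or a positive conclusion of an axiom.

Every sync has a blocked premise. Otherwise its premises come from $\otimes$ and
$\onelk$ nodes, and (t) or \emph{update} applies. Every cut has a blocked
premise too. Indeed, no premise comes from an axiom, by (a) and correctness. So
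a cut without a blocked premise opposes $\onelk$ to the principal conclusion of
a $\bot$-box, or $\otimes$ to $\parr$, or a closed box to $\wlk$, $\clk$, $\dlk$
or an auxiliary conclusion of an exponential box. All these are redexes.

Choose an \emph{exit} edge for each node of the following kinds:
\begin{center}
\begin{tabular}{ll}
\emph{node} & \emph{exit}\\\hline
cut or sync & a blocked premise\\
$\bot$-box & its principal conclusion\\
non-closed exponential box & an auxiliary conclusion\\
axiom with a positive conclusion & its other conclusion\\
$\otimes,\parr,\clk,\dlk$ with a non-positive conclusion & that conclusion
\end{tabular}
\end{center}
A blocked edge is the conclusion of a node with an exit. A non-positive edge is
the premise of a node with an exit, because it can neither enter a sync nor be
the conclusion of the net. The exits in the first row are blocked, while the
others are non-positive and not blocked. Hence every exit leads to a node with
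an exit, and no edge is the exit of both its ends.

If some node had an exit, following exits would therefore produce a simple
cycle. This cycle leaves each $\parr$ and $\clk$ by its conclusion and each sync
by a premise, so it is a switching cycle, contradicting correctness. Thus no
node has an exit. There is then no cut, no sync and no non-positive edge, and
the net is a forest of $\otimes$ and $\onelk$ nodes. Its only conclusion being
$\one$, it is a single $\onelk$ node.
\end{proof}

\section{The Memory-Based Machine}\label{sec:machine}

\subsection{The \MSIAM}

\paragraph{Positions.}
\emph{Signatures} are given by
$\sigma::=*\mid l(\sigma)\mid r(\sigma)\mid\enc\sigma\sigma\mid y(\sigma,\sigma)$.
A \emph{position} of $R$ is a triple $(e,s,t)$, where $e$ is an edge at any
depth. The \emph{box stack} $t$ has one signature for each exponential box
around $e$, the innermost first. The \emph{formula stack} $s$ describes a path
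in the type of $e$, with $l$ or $r$ for each binary connective and a signature
for each modality. The path ends at a unit, or at a modality, in which case $s$
ends with $\sigma.\delta$. The position points down if the path ends at $\one$
or $?$, and up if it ends at $\bot$ or $!$. The position $(e,\epsilon,\epsilon)$
on the conclusion of $R$ is the \emph{output}.

A \emph{copy} is a pair $(S,t)$ of a box content $S$ and a box stack for its
surface edges. Each copy has a \emph{mark}, a special position from which tokens
never move. For an exponential box this is $(e,\delta,t)$, with $e$ the
conclusion $A$ of $S$. For a $\bot$-box it is $(e,\epsilon,t)$, with $e$ the
conclusion of the $\mathsf{bot}$ node of $S$. A copy is \emph{open} when there
is a token on its mark. We count $(R,\epsilon)$ as a copy which is always open.
The \emph{sources} of $(S,t)$ are the positions $(e,\epsilon,t)$ below its
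surface $\onelk$ nodes and $(e,*.\delta,t)$ below its surface $\dlk$ nodes.

\paragraph{States.}
A state of $\M_\R$ consists of a memory, finitely many tokens, each with a
position and a source of origin, and an injective partial assignment of
addresses to $\onelk$ sources. The address of a token is that of its origin. The
\emph{initial state} $I_\R$ has no token, and has the memory and the addresses
of $\R$. We only consider states reachable from it. A state is \emph{final} if
every token is on a mark or on the output.

\paragraph{Transitions.}
There are four kinds of steps.
\begin{itemize}
\item \emph{Spawn.} A token is created on a source of an open copy, once for
  each source. A $\onelk$ source which has no address receives a fresh one.
\item \emph{Update.} Suppose that, for some $t$, all the positions $(e,s,t)$ on
  the premises of a sync are occupied. These tokens pass together to the
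  corresponding conclusions, and the memory is updated at their addresses, read
  from left to right.
\item \emph{Test.} If a token is at a \emph{test position} $(e,\epsilon,t)$, on
  the principal conclusion of a $\bot$-box, its address is tested. On answer $b$
  it goes to the mark of $(S_b,t)$.
\item \emph{Move.} A token crosses the node or door towards which it points,
  according to Fig.~\ref{fig:moves}. It may enter a content $S_b$ of a
  $\bot$-box with box stack $t$ only if $(S_b,t)$ is open. There is no other
  condition on moves.
\end{itemize}
Moves never change whether a formula stack ends with $\delta$, so the tokens
involved in an update or a test do have addresses. We write $\M_\R\Downarrow_p$
for $I_\R\Downarrow_p$.

\begin{figure}[t]
\[
\begin{array}{l@{\qquad}r@{\ \leftrightarrow\ }l}
\text{axiom, cut (with edges $e,e'$)} & (e,s,t) & (e',s,t)\\
\otimes,\ \parr & (e_0,s,t) & (e,l.s,t)\\
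                & (e_1,s,t) & (e,r.s,t)\\
\clk & (e_0,\sigma.s,t) & (e,l(\sigma).s,t)\\
     & (e_1,\sigma.s,t) & (e,r(\sigma).s,t)\\
\dlk & (e_0,s,t) & (e,*.s,t)\\
\text{principal door of a $!$- or $Y$-box} & (e_0,s,\sigma.t) & (e,\sigma.s,t)\\
\text{\emph{turn} at the principal door of a $Y$-box}
     & (e_0,s,y(\rho,\sigma).t) & (e_1,\sigma.s,\rho.t)\\
\text{auxiliary door of a $!$- or $Y$-box}
     & (e_0,\sigma.s,\rho.t) & (e,\enc\rho\sigma.s,t)\\
\text{auxiliary door of a $\bot$-box} & (e_b,s,t) & (e,s,t)
\end{array}
\]
\caption{Moves. Each line can be read in both directions. Premises (for a door,
the inner edges) are $e_0,e_1$, and the conclusion is $e$. At the principal door
of a $Y$-box, $e_0$ and $e_1$ have types $A$ and $?A^\perp$, and the line between
$e_0$ and $e$ applies only if $\sigma$ is not of the form $y(\cdot,\cdot)$.}
\label{fig:moves}
\end{figure}

\subsection{Commutation}

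\begin{lemma}\label{lem:safe}
In a sequence of transitions from $I_\R$, no position is visited twice, and
$(S_0,t)$ and $(S_1,t)$ are never both open for the same $\bot$-box.
\end{lemma}
\begin{proof}
First, a token is inside a copy of a content of a $\bot$-box, at any depth, only
if that copy is open. This follows by induction on the sequence: to get there a
token must take the mark, or pass a guarded door, or be spawned, and spawning
needs a token on a mark which is already inside.

Now consider a first violation of the statement. A source is reached only by its
unique spawn. Any other position can be reached from at most one position, with
one exception: a token leaving a $\bot$-box may come from either content. So far
at most one of the two copies is open, so here too the predecessor is unique. A
second visit to a position thus requires an earlier second visit to its
predecessor. Likewise, opening both copies requires two visits to their test
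position.
\end{proof}

\begin{proposition}\label{prop:commute}
The PARS $\M_\R$ is commuting. Hence all evaluations of $I_\R$ have the same
result.
\end{proposition}
\begin{proof}
By Lem.~\ref{lem:safe}, each token can take part in at most one step. Two
distinct steps therefore involve disjoint sets of tokens, and of addresses.
Neither disables the other, since copies stay open and a spawn is disabled only
by itself. The two orders have the same effect on tokens, and the same effect on
the memory because operations on disjoint addresses commute. Apply
Lem.~\ref{lem:rd}.
\end{proof}

\subsection{Rounds}

We are now free to choose how to run the machine. We shall leave each token
where it is until it is needed.

An \emph{outlet} is a source or a position on a conclusion of a sync. An
\emph{inlet} is the mark of an exponential copy, a position on a premise of a
sync, a test position, or the output. We regard each outlet or inlet other than
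the output as attached to the node which defines it; one position may play both
roles. A \emph{route} is a possibly empty sequence of moves of one token, from
an outlet to an inlet. Whether a route can be followed depends only on which
copies of $\bot$-box contents are open.

Let $J_\R$ be the state obtained from $I_\R$ by spawning all sources of
$(R,\epsilon)$. A \emph{round} $T\round\sum_i p_i\,T_i$ is a non-trivial finite
tree of steps of one of three forms:
\begin{itemize}
\item a token follows a route to the mark of an exponential copy, and all
  sources of that copy are spawned;
\item tokens follow routes to all the inlets of a sync for some box stack, and
  the update is performed;
\item a token follows a route to a test position, the test is performed, and in
  each outcome all sources of the copy just opened are spawned.
\end{itemize}
By Lem.~\ref{lem:safe}, the copy opened by a round was not open before, so these
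spawns are available. A state is \emph{settled} if it is reached from $J_\R$ by
rounds. In a settled state every source of an open copy has been spawned, and
every token is on a mark or on an outlet. A settled state is \emph{done} if
exactly one token is not on a mark, and this token can follow a route to the
output. Following that route gives a state which is terminal and final.

\begin{definition}
A \emph{round simulation} is a relation between settled states, possibly of
different machines, such that whenever $U$ is related to $T$:
\begin{enumerate}
\item if $U$ is done, so is $T$;
\item every round $U\round\sum_i p_i\,U_i$ is matched by a round
  $T\round\sum_i p_i\,T_i$ with each $U_i$ related to $T_i$.
\end{enumerate}
We write $\preceq$ for the union of all round simulations. It is a round
simulation, and it is transitive because round simulations compose.
\end{definition}

\begin{lemma}[Lifting]\label{lem:lift}
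If $\R\rednet\R'$ is idle, then $J_{\R'}\preceq J_\R$. If
$\R\rednet\sum_i p_i\,\R_i$ is not idle, there is a round
$J_\R\round\sum_i p_i\,U_i$ with $J_{\R_i}\preceq U_i$ for all $i$.
\end{lemma}
\begin{proof}
Let $\R'$ be an outcome of the step. We define a map $\iota$ from the outlets,
inlets and marks of $R'$ to those of $R$, show that it preserves routes, and
deduce that it preserves rounds.

\medskip\noindent\emph{The map.}
Let $B$ be the closed box in the redex, if there is one. Define the \emph{root}
of a signature $\rho$ indexing a copy of $B$ as follows. If $B$ is a $!$-box, it
is $\rho$. If $B$ is a $Y$-box, it is what remains after replacing
$y(\rho',\sigma)$ by $\rho'$ at top level as long as possible. Write $\rho[h]$
for $\rho$ with its root $\sigma$ replaced by $h(\sigma)$.

Each node of $R'$, apart from the new cuts, comes from a node of $R$. The map
$\iota$ sends an outlet, inlet or mark to the corresponding one at that node,
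and the output to the output. It keeps the formula stack, and it keeps the box
stack except in these cases:
\[
\begin{array}{ll@{\qquad}r@{\ \mapsto\ }l}
\text{(c)} & \text{in the left duplicate of $B$} & t.\rho & t.\rho[l]\\
           & \text{in the right duplicate of $B$} & t.\rho & t.\rho[r]\\
\text{(p)} & \text{in $B$, now inside $B'$} & t.\rho.\tau & t.\rho[\enc\tau{-}]\\
\text{(d)} & \text{in the released content} & t & t.{*}\\
           & \text{in the remaining $B$, if it is a $Y$-box} & t.\rho & t.\rho[y(*,-)]
\end{array}
\]
Two rules need an adjustment. For (t), the inlets and outlets of the sync on the
two new premises and conclusions go to those on the old premise and conclusion,
with $l$ or $r$ pushed on the formula stack. For \emph{update}, the sources of
the $\onelk$ nodes of the redex go to the corresponding outlets of the erased
sync.

\medskip\noindent\emph{Routes.}
We claim that a route of $R'$ from $p$ to $q$ gives a route of $R$ from $\iota p$
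to $\iota q$. Moreover, the new route enters only the images of the $\bot$-box
copies entered by the old one, and possibly the released copy.

Away from the rewritten cut, a move of $R'$ is a move of $R$ after the renaming
above. Indeed, a move inside $B$ does not inspect the signature belonging to
$B$, unless it is a turn, because $B$ has no auxiliary door. A turn adds or
removes an outer $y(\cdot,\sigma)$, which commutes with replacing the root.
Moves within the released content do not inspect the appended $*$.

It remains to cross the rewritten part. For (a), the route of $R$ makes two more
moves, through the axiom and the cut. For \emph{test}, it makes one more move
each time it crosses the border of $S_b$, which is allowed when the released
copy is open. For (t), the move through the $\otimes$ is added at the end of the
route or dropped from its beginning. For (w), \emph{link} and \emph{update}
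there is nothing to cross. The other crossings are listed below, where we show
only the two stacks and omit moves through cuts. Each can be read in both
directions, and the right-hand cases of (m) and (c) are symmetric.
\[
\begin{array}{l@{\qquad}l@{\qquad}l}
 & \text{in }R' & \text{in }R\\\hline
\text{(m)} & (s,\epsilon)\leftrightarrow(s,\epsilon)
  & (s,\epsilon)\leftrightarrow(l.s,\epsilon)\leftrightarrow(s,\epsilon)\\
\text{(d), at }A & (s,\epsilon)\leftrightarrow(s,\epsilon)
  & (s,\epsilon)\leftrightarrow(*.s,\epsilon)\leftrightarrow(s,*)\\
\text{(d), at }{?A^\perp} & (\sigma.s,\epsilon)\leftrightarrow(s,\sigma)
  & (\sigma.s,*)\leftrightarrow(s,y(*,\sigma))\\
\text{(c)} & (\sigma.s,\epsilon)\leftrightarrow(s,\sigma)
  & (\sigma.s,\epsilon)\leftrightarrow(l(\sigma).s,\epsilon)\leftrightarrow(s,l(\sigma))\\
\text{(p)} & (\sigma.s,\tau)\leftrightarrow(s,\sigma.\tau)
  & (\sigma.s,\tau)\leftrightarrow(\enc\tau\sigma.s,\epsilon)\leftrightarrow(s,\enc\tau\sigma)
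\end{array}
\]
In the last three lines $\sigma$ passes the principal door of $B$ in $R'$, so it
is its own root. The two ends of each line therefore agree with the renaming.
The signatures $*$, $l(\sigma)$ and $\enc\tau\sigma$ can pass that door in $R$,
since they do not begin with $y$. No route begins or ends strictly inside one of
these crossings, and the claim follows.

\medskip\noindent\emph{Rounds.}
Let $U$ and $T$ be settled states of $\M_{\R'}$ and $\M_\R$. Call $T$ an
\emph{image} of $U$ if they have the same memory, and the tokens of $T$ are
those of $U$ transported by $\iota$, with the same addresses, plus one token on
the mark of the released copy if there is one.

This relation is a round simulation. By the claim, each route available in $U$
gives a route available in $T$. So $T$ is done if $U$ is. A round of $U$ is
matched by bringing the corresponding tokens to the corresponding inlets. Any
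update or test is then performed on the same addresses and the same memory. A
copy opened in $R'$ has the same $\onelk$ and $\dlk$ nodes on its surface as its
image, and we give their sources the same fresh addresses. The outcomes are
again images, with the same probabilities.

Finally we compare $J_{\R'}$ with $J_\R$. An idle step does not change the
surface sources, so $J_\R$ is an image of $J_{\R'}$; for \emph{link}, let the
spawn choose the address chosen by the step. For (d), the token of the $\dlk$
node crosses the cut and opens the copy $*$ of $B$. For \emph{update}, the
tokens of the redex are already on the inlets of the sync. For \emph{test}, the
token of the $\onelk$ node crosses the cut and is tested. In these three cases
we get a round of $J_\R$ with the same memory operation, if any, as the net
step. Its outcomes are images of the states $J_{\R_i}$, with probabilities $p_i$.
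\end{proof}

\begin{example}
Let a $Y$-box be cut against a $\dlk$ node, and let its content call itself
through a single $\dlk$ node. Composing the maps $\iota$ shows that the contents
released by successive unfoldings are the copies $*$, $y(*,*)$,
$y(y(*,*),*),\dots$ of the original box. Each unfolding is imitated by one
round, in which a dereliction token opens the next copy.
\end{example}

\subsection{Adequacy, Deadlock-Freeness, and Invariance}

\begin{theorem}[Adequacy of the Machine]\label{th:machine}
Let $\R$ be a program net of conclusion $\one$. All evaluations of $\R$ and all
evaluations of $I_\R$ have the same yield. In particular,
$\M_\R\Downarrow_p$ if and only if $\R\Downarrow_p$.
\end{theorem}
\begin{proof}
For a program net $\mathbf Q$ and a settled state $T$ of $\M_\R$, let
$\mathbf Q\rhd T$ mean $J_{\mathbf Q}\preceq T$. We check that this is a
simulation; idle steps terminate by Lem.~\ref{lem:basic}.

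If $\mathbf Q$ is terminal, it is a $\onelk$ node by Prop.~\ref{prop:progress}.
Then $J_{\mathbf Q}$ is done, so $T$ is done, and $T$ reaches a terminal and
final state by deterministic steps. This gives (S1).

For (S2) we use Lem.~\ref{lem:lift}. If $\mathbf Q\rednet\mathbf Q'$ is idle,
then $J_{\mathbf Q'}\preceq J_{\mathbf Q}\preceq T$. Any other step
$\mathbf Q\rednet\sum_i p_i\,\mathbf Q_i$ gives a round
$J_{\mathbf Q}\round\sum_i p_i\,U_i$. This is matched by a round
$T\round\sum_i p_i\,T_i$, and $J_{\mathbf Q_i}\preceq U_i\preceq T_i$.

Now $\R\rhd J_\R$ and $I_\R\to^*J_\R$. By Lem.~\ref{lem:transfer}, each
evaluation of $\R$ has the yield of some evaluation of $I_\R$. By
Prop.~\ref{prop:commute}, the latter all have the same yield. We conclude
by~\eqref{eq:conv}.
\end{proof}

\begin{corollary}[Deadlock-Freeness and Invariance]
Let $\R$ be a program net of conclusion $\one$.
\begin{enumerate}
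\item Every terminal state reachable from $I_\R$ is final.
\item If $\R\rednet\sum_i p_i\,\R_i$ and $\M_{\R_i}\Downarrow_{q_i}$ for all
  $i$, then $\M_\R\Downarrow_q$ with $q=\sum_i p_iq_i$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Such a state has positive weight in the result of some evaluation, hence of
every evaluation. The terminal leaves of the one built above are final.
(2) Apply Th.~\ref{th:machine} to an evaluation of $\R$ which starts with the
given step.
\end{proof}

\section{A \PCF-style Language with Memory}\label{sec:pcf}

\subsection{Syntax and Operational Semantics}

Terms, values, types and evaluation contexts are as follows, with
$\op\in\mathcal L$ and $i\in I$:
\begin{align*}
M,N,P::={}& x\mid i\mid\lambda x.M\mid MN\mid\pair{M,N}\mid\letp MN\\
 &\mid\letrec MN\mid\new\mid\op\mid\ite PMN\\
U,V::={}& x\mid i\mid\lambda x.M\mid\pair{U,V}\mid\op
\qquad\qquad A,B::=\alpha\mid A\lin B\mid A\otimes B\mid{!A}\\
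C::={}& [-]\mid CN\mid VC\mid\pair{C,N}\mid\pair{V,C}\mid\letp CN\mid\ite CMN
\end{align*}
A \emph{closure} $\mathbf M$ is a term without free variables together with a
memory $m$. (In~\cite{popl17} the addresses are written as free variables, and
are supplied by an injective map.) In any context $C$, closures reduce as
follows.
\begin{itemize}
\item $\new$ becomes a fresh address.
\item $\op\pair{\vec\imath\,}$ becomes $\pair{\vec\imath\,}$, with memory
  $\mathrm{update}(\vec\imath,\op,m)$.
\item $\ite i{M_1}{M_0}$ becomes $M_b$ with memory $m'$, for $(b,m')$ drawn from
  $\mathrm{test}(i,m)$.
\item $(\lambda x.M)V$ becomes $M\{V/x\}$, and $\letp{\pair{U,V}}M$ becomes
  $M\{U/x,V/y\}$.
\item $\letrec MN$ becomes $N\{W/f\}$, where $W=\lambda x.\letrec MM$.
\end{itemize}
A closure has at most one step, and so exactly one evaluation. We declare the
last rule idle. It decreases the number of occurrences of $\mathtt{letrec}$
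which are not under a $\lambda$, so it cannot be repeated forever.

\subsection{Representing Terms by Nets}

Types are translated by $\alpha^\dagger=\one$,
$(A\lin B)^\dagger=(A^\dagger)^\perp\parr B^\dagger$,
$(A\otimes B)^\dagger=A^\dagger\otimes B^\dagger$ and
$(!A)^\dagger={!A^\dagger}$. A type is \emph{linear} if it is not of the form
$!A$. Fig.~\ref{fig:rep} defines a judgment $\Gamma\vdash M:A\rep R$, read ``$R$
represents $M$''. The net $R$ has a \emph{result} conclusion $A^\dagger$, a
conclusion $(B^\dagger)^\perp$ for each variable $x:B$ of $\Gamma$, and an
active $\onelk$ node for each address of $\Gamma$.

\begin{figure}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lp{4.4cm}p{4.9cm}p{4.3cm}@{}}
 & \emph{premises} & \emph{conclusion} & \emph{net}\\\hline
var & $A$ linear & $x:A\vdash x:A$ & an axiom\\
der & & $f:{!(A\lin B)}\vdash f:A\lin B$ & an axiom, with $\dlk$ on the side of $f$\\
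addr & & $i:\alpha\vdash i:\alpha$ & a $\onelk$ node of address $i$\\
new & & $\vdash\new:\alpha$ & an inactive $\onelk$ node\\
op & $\op$ of arity $n$ & $\vdash\op:\alpha^{\otimes n}\lin\alpha^{\otimes n}$
   & an axiom, a sync $\op$ on its positive side, and a $\parr$\\
abs & $\Gamma,x:A\vdash M:B$ & $\Gamma\vdash\lambda x.M:A\lin B$
   & $\parr$ of $x$ and the result\\
app & $\Gamma\vdash M:A\lin B$;\newline $\Gamma'\vdash N:A$ & $\Gamma,\Gamma'\vdash MN:B$
   & $R_M$ cut against the $\otimes$ of $R_N$ and an axiom\\
pair & $\Gamma\vdash M:A$;\quad $\Gamma'\vdash N:B$
   & $\Gamma,\Gamma'\vdash\pair{M,N}:A\otimes B$ & $\otimes$ of the results\\
let & $\Gamma\vdash M:A\otimes B$;\newline $\Gamma',x:A,y:B\vdash N:D$
   & $\Gamma,\Gamma'\vdash\letp MN:D$ & $R_M$ cut against the $\parr$ of $x$ and $y$ in $R_N$\\
if & $\Gamma\vdash P:\alpha$;\newline $\vdash M_0:A$;\quad $\vdash M_1:A$
   & $\Gamma\vdash\ite P{M_1}{M_0}:A$ & $R_P$ cut against a $\bot$-box with contents $R_{M_0},R_{M_1}$\\
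prom & $!\Delta\vdash V:A\lin B$ & $!\Delta\vdash V:{!(A\lin B)}$ & a $!$-box around $R_V$\\
rec & $!\Delta,f:{!(A\lin B)},x:A\vdash M:B$;\newline $\Gamma,f:{!(A\lin B)}\vdash N:D$
   & $!\Delta,\Gamma\vdash\letrec MN:D$
   & $f$ in $R_N$ cut against a $Y$-box around $R_{\lambda x.M}$\\
weak & $\Gamma\vdash M:A$ & $\Gamma,x:{!B}\vdash M:A$ & add a $\wlk$\\
contr & $\Gamma,y:{!B},z:{!B}\vdash M:A$ & $\Gamma,x:{!B}\vdash M\{x/y,x/z\}:A$ & add a $\clk$\\\hline
exp & $\Gamma\vdash M:A\rep R'$ & $\Gamma\vdash M:A\rep R$ & if $R\rednet R'$ by a pure step
\end{tabular}
\caption{Typing and representation. Contexts separated by a comma are disjoint.
$R_M$ is the net of the premise for $M$, and $R_{\lambda x.M}$ is built from it
as in (abs).}
\label{fig:rep}
\end{figure}

Without (exp), these are the typing rules of~\cite{popl17} with weakening and
contraction made explicit. A typing derivation of $M$ then produces its
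translation $M^\dagger$, which is correct since no rule creates a switching
cycle. We write $\vdash\mathbf M:\alpha$ if the term of $\mathbf M$ has type
$\alpha$ in a context of addresses only, and $\mathbf M^\dagger$ for the
translation equipped with the memory of $\mathbf M$.

We add (exp) because substituting into a box leaves a cut inside that box, which
surface reduction cannot yet remove. The net reached after a step therefore need
not be literally the translation of the reduct, but it will represent it.

Call a derivation \emph{tight} if (exp) is used only within subderivations whose
nets are put in a box. A pure step remains a step when the net is placed on the
surface of a larger one. Hence, by induction on derivations:
\begin{equation}\label{eq:tight}
\text{if $R$ represents $M$, pure steps lead from $R$ to a net representing $M$ tightly.}
\end{equation}

Let $V$ be a value without free variables. A net $Q$ \emph{supplies} $V:A$ if
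either $A$ is linear and $Q$ represents $V:A$ in a context of addresses, or
$A={!B}$ and $Q$ is a closed exponential box with $\vdash V:B\rep Q^\circ$.

\begin{lemma}[Substitution]\label{lem:subst}
Let $R$ represent $M$, let $x_j:A_j$ be some of the variables in its context,
and let $Q_j$ supply $V_j:A_j$, all addresses being distinct. Let $R[\vec Q]$ be
$R$ with each conclusion $x_j$ cut against $Q_j$. Then $R[\vec Q]$ represents
$M\{\vec V/\vec x\}$, at the same type.
\end{lemma}
\begin{proof}
By induction on the derivation. By (exp), we may first perform pure steps on
$R[\vec Q]$.
\begin{itemize}
\item (var) on $x_j$: rule (a) gives $Q_j$.
\item (der) on $x_j$: rules (d) and (a) give $Q_j^\circ$.
\item (weak) or (contr) on $x_j$: rule (w) erases $Q_j$, or rule (c) duplicates
  it, and the induction hypothesis applies.
\item (prom) or (rec): the $Q_j$ for the variables of $!\Delta$ are closed
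  boxes, and enter the box by (p). Apply the induction hypothesis to the
  premises and then the same rule; for (prom), note that a value remains a value
  under substitution.
\item (exp): a pure step $R\rednet R'$ gives $R[\vec Q]\rednet R'[\vec Q]$.
\end{itemize}
In all other cases, $R[\vec Q]$ is built by the same rule from the nets of the
premises with the relevant $Q_j$ already attached.
\end{proof}

\subsection{Adequacy}

\begin{theorem}[Adequacy for the Language]\label{th:pcf}
Let $\vdash\mathbf M:\alpha$. Then $\mathbf M\Downarrow_p$ if and only if
$\mathbf M^\dagger\Downarrow_p$, if and only if
$\M_{\mathbf M^\dagger}\Downarrow_p$.
\end{theorem}
\begin{proof}
Relate a closure $(M,m)$ to a program net $(R,m)$ when $R$ represents
$M:\alpha$ in a context of addresses. We show that this is a simulation.
By~\eqref{eq:tight} we may assume the derivation tight.

A tight derivation in a context of addresses cannot end with (var), (der),
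(weak), (contr) or (exp). So a value of type $\alpha$ is derived by (addr), one
of tensor type by (pair), and one of function type by (abs) or (op). A value of
type $!B$ is derived by (prom), with an empty context. In every case its net
supplies it.

By induction on the derivation, it follows that $M$ is either a value or $C[N]$
for a redex $N$. In the first case $M$ is an address and $R$ is an active
$\onelk$ node; both are terminal, which gives (S1). In the second case, the
rules along $C$ are (app), (pair), (let) and (if), applied in contexts of
addresses. The net $R_N$ thus lies on the surface of $R$. It suffices to reduce
$R_N$ to nets representing the reducts of $N$, with the same action on the
memory.
\begin{itemize}
\item For $\new$, use \emph{link}. For a conditional, use \emph{test}.
\item For $\op\pair{\vec\imath\,}$, rules (m) and (a) bring the tuple of
  $\onelk$ nodes above the sync. Then use (t) as long as possible, and
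  \emph{update}.
\item For $(\lambda x.P)V$, rules (m) and (a) give $R_P[R_V]$. For
  $\letp{\pair{U,V}}P$, rule (m) gives $R_P[R_U,R_V]$. Apply
  Lem.~\ref{lem:subst}.
\item For $\letrec P{P'}$, the net is $R_{P'}[B]$, with $B$ a closed $Y$-box.
  The opening $B^\circ$ is the net obtained by applying (rec) to two instances
  of the derivation for $P$, and then (abs). So it represents
  $W=\lambda x.\letrec PP$, and $B$ supplies $W$. By Lem.~\ref{lem:subst}, the
  net already represents $P'\{W/f\}$.
\end{itemize}
Every case except the last, which is idle, takes at least one step. This gives
(S2).

By Lem.~\ref{lem:transfer}, the unique evaluation of $\mathbf M$ has the yield
of some evaluation of $\mathbf M^\dagger$. By Th.~\ref{th:machine}, this is the
yield of all evaluations of $\mathbf M^\dagger$ and of its machine. We conclude
by~\eqref{eq:conv}.
\end{proof}

\section{Results and Discussion}

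The proof is parametric in the memory structure, so it covers the deterministic,
probabilistic and quantum instances of~\cite{popl17}. In the quantum case an
update applies a unitary gate and a test is a measurement. Operations on
disjoint qubits commute even when the qubits are entangled, and nothing more is
asked of them.

Each main hypothesis has one role. Commutativity of the memory is used only in
Prop.~\ref{prop:commute}. Correctness of nets is needed only for
Prop.~\ref{prop:progress}. In Lem.~\ref{lem:lift}, closedness of boxes is what
confines the renaming of signatures to the box in the redex. That the
probability of termination of a net is independent of the order of reduction was
an ingredient of the original proof; here it is a consequence, inherited from
the machine.

\paragraph{Conclusion.}
Adequacy for this parallel model reduces to commutation of the machine and two
forward simulations. The only runs which have to be understood are those in
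which the tokens follow a reduction of the net.

\end{document}
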